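\documentclass[a4paper,onecolumn,prd,aps,11pt,amsmath,amssymb]{revtex4-1}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tcl}{\tau_{\mathrm{cl}}}
\newcommand{\yb}{\bar y}
\newcommand{\E}{\mathcal{E}}
\newcommand{\var}{\langle\tilde r^2\rangle}

\begin{document}

\title{Time delay in linearized quantum gravity:\\
exact variance in Minkowski and de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ``time delay'' compares two freely falling clocks that were synchronized
when they parted. Bonga and Khavkine computed its variance in the Minkowski
graviton vacuum by computer algebra, for small detector resolution $\mu$, and
found a divergence at low relative velocity $v$. We write the linearized
observable as a weighted flux of the Weyl tensor and obtain its variance
exactly, for all velocities, durations $s$ and resolutions, in both Minkowski
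and de Sitter space. The result corrects the earlier one. The variance vanishes
like $v^2$, and in flat space the relative fluctuation of the delay is less than
$1.2\,\ell_p/\mu$ for all $v$ and $s$, where $\ell_p$ is the Planck length. The
only terms singular as $\mu\to0$ are $\mu^{-2}$ and $\ln\mu$, and we give both
coefficients in closed form. The first is independent of the background
curvature and, in flat space, obeys a sharp lower bound over all detector
profiles of a given size. It represents an uncertainty in the ejection velocity
and cancels between two readings of the same clock.
\end{abstract}

\maketitle

\section{Introduction}

Khavkine~\cite{K} proposed the time delay as a diffeomorphism invariant
observable that has an operational meaning and is sensitive to causal structure.
A lab ejects a probe with velocity $v$. After a proper time $s$, it reads the
time stamp $\tau$ on a light signal from the probe. Bonga and
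Khavkine~\cite{BK} wrote $\tau=\tcl(1+r)$, with $\tcl$ the flat space value,
smeared the graviton field over a scale $\mu$, and reported the vacuum variance
\begin{equation}\label{eq:BK}
\begin{gathered}
 \var=\frac{\ell_p^2}{\mu^2}\Big(\rho_0-2\pi^2\frac{\mu}{s}+O(\mu^3/s^3)\Big),\\
 v^2\rho_0=\frac{51}{8}+8v+\frac{141}{8}v^2
   -(3+4v)\frac{1-v^2}{v}\ln\frac{1+v}{1-v}.
\end{gathered}
\end{equation}
The function $\rho_0$ was fitted to computer algebra output and grows like
$3/(8v^2)$ as $v\to0$. They left open whether this growth is due to the
expansion in $\mu$ or to the omitted quadratic part of $\tau$. They also asked
for better smearing schemes and for an extension to curved backgrounds.

Light cone fluctuations have a longer history, including the work of
Ford~\cite{Ford} and, recently, of Cintia, Piazza and Ramos~\cite{CPR}. The
closest later results concern interferometers. Carney, Karydas and
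Sivaramakrishnan~\cite{CKS} found the exact vacuum spectrum of the round trip
time between two mirrors, whose variance diverges only logarithmically. Freidel
and Oberfrank~\cite{FO} extended it to thermal and squeezed states. Karydas,
Kolo\u{g}lu and Sivaramakrishnan~\cite{KKS} treated distances and one-way times,
which they wrote as integrals of the Riemann tensor; see also~\cite{LZ}. The
spectra in~\cite{CKS,FO,KKS} are for worldlines at relative rest in flat space,
and so involve no ejection event. We know of no later calculation of the
variance~\eqref{eq:BK}, nor of its counterpart on a curved background.

Here we compute this variance without expanding in $\mu$, $v$ or the background
curvature, for any cosmological constant $3H^2\ge0$. Our starting point is that
the geometry of a geodesic triangle is governed by integrals of the curvature.
This idea goes back at least to Synge~\cite{Synge}, and Thompson and
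Ford~\cite{TF} used curvature fluxes to study fluctuations of redshifts and
angles. For the time delay, one curvature component with an elementary weight
suffices, and the whole calculation can be done by hand. The outcome contradicts
Eq.~\eqref{eq:BK}. We therefore derive the flat space amplitude a second time,
directly from the expression for $r$ printed in~\cite{BK}.

Section~\ref{sec:obs} gives the flux formula and its quantization.
Section~\ref{sec:choices} fixes the perturbative order and the smearing. The
calculation is in Sec.~\ref{sec:calc}, the results are in Sec.~\ref{sec:res},
and Sec.~\ref{sec:disc} discusses them. Appendix~\ref{app:line} contains the
second derivation, Appendix~\ref{app:2pt} the two-point function, and
Appendix~\ref{app:int} some elementary integrals.

\section{The time delay observable}\label{sec:obs}

\subsection{Operational definition}

Fix an event $O$ and an orthonormal frame $e_a$ there. The lab and the probe
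follow the geodesics from $O$ with tangents $e_0$ and
$e_0\cosh\theta+e_1\sinh\theta$, where $v=\tanh\theta\in(0,1)$. Both clocks read
zero at $O$. The signal that reaches the lab at proper time $s$ (event $Q$) left
the probe at proper time $\tau$ (event $P$). The time delay is $s-\tau$.

We write the metric as $\bar g+2h$, where $\bar g$ is de Sitter space with
Hubble rate $H$, or Minkowski space if $H=0$. The perturbation $h$ solves the
linearized vacuum equations. We use signature $(-+++)$, set $\hbar=c=1$, and
abbreviate
\begin{equation}
 \kappa=\frac H2,\qquad \sh\rho=\frac{\sinh H\rho}{H},\qquad
 b=e^{-2\theta},\qquad \epsilon=1-b=\frac{2v}{1+v}.
\end{equation}
At $H=0$, expressions containing $H$ or $\kappa$ stand for their limits.

\subsection{Linearized expression}

Let $\Sigma$ be the surface $\exp_O[\rho(e_0\cosh\chi+e_1\sinh\chi)]$. The lab
lies at $\chi=0$, the probe lies at $\chi=\theta$, and $\rho$ is proper time on
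both. By the Gauss lemma, the induced metric is $-\dd\rho^2+J^2\dd\chi^2$. Here
$J=\rho+O(\rho^3)$ and $\partial_\rho^2J=KJ$, with $K$ the Gauss curvature. In
the background, $\Sigma$ is totally geodesic and $J=\sh\rho$.

To first order, $\tau$ can be computed within $\Sigma$. To see this, identify
the perturbed and background spacetimes through their exponential maps at $O$.
The two parametrized worldlines are then unperturbed, and $\tau$ is fixed by the
vanishing of Synge's world function between $P$ and $Q$. Its first variation at
fixed endpoints is the integral of $h_{ab}\dot x^a\dot x^b$ along the background
ray. That ray lies in $\Sigma$, so the world function of the induced metric has
the same background value and the same first variation.

The extrinsic curvature of $\Sigma$ is $O(h)$ and enters the Gauss equation
quadratically. With the vacuum equations, this gives
\begin{equation}
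 K=H^2-E+O(h^2),\qquad E=C_{\hat0\hat1\hat0\hat1}.
\end{equation}
Here $E$ is the linearized Weyl tensor evaluated on any orthonormal pair tangent
to $\Sigma$. Put $J=(1+j)\sh\rho$. Then
$\partial_\rho(\sh^2\!\rho\,\partial_\rho j)=-E\sh^2\!\rho$, and two
integrations give
\begin{equation}\label{eq:j}
 j(\rho_1,\chi)=-\int_0^{\rho_1}\frac{\sh(\rho_1-\rho)}{\sh\rho_1}\,
   E(\rho,\chi)\,\sh\rho\,\dd\rho .
\end{equation}
The signal obeys $\dd\rho=-J\,\dd\chi$. If $\rho_1(\chi)$ is its background
path, then
\begin{equation}\label{eq:rdef}
 \int_\tau^s\frac{\dd\rho}{\sh\rho}=\theta-r+O(h^2),\qquad
 r=-\int_0^\theta j(\rho_1(\chi),\chi)\,\dd\chi .
\end{equation}
Thus $\theta-r$ is the rapidity that the lab would infer from its reading, and
\begin{equation}\label{eq:tau}
 \tau=\tcl+r\,\sh\tcl+O(h^2),\qquad
 \tanh\kappa\tcl=e^{-\theta}\tanh\kappa s .
\end{equation}
At $H=0$ our $r$ is that of~\cite{BK}. Equations~\eqref{eq:j}
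and~\eqref{eq:rdef} express it as the flux of $E$ through the triangle $OPQ$,
with weight $\sh(\rho_1-\rho)/\sh\rho_1$.

The weight factorizes in null coordinates $u,w$, defined by
$\tanh\kappa u=e^{\chi}\tanh\kappa\rho$ and
$\tanh\kappa w=e^{-\chi}\tanh\kappa\rho$. At $H=0$ they are $t+x$ and $t-x$. The
background metric on $\Sigma$ is $-\dd u\,\dd w/\cosh^2\kappa(u-w)$. The lab is
at $w=u$, the signal at $u=s$, and the probe at $w=\psi_b(u)$, where
\begin{equation}
 \tanh\kappa\psi_\beta(u)=\beta\tanh\kappa u .
\end{equation}
With $T=\tanh\kappa\rho$ and $T_1=\tanh\kappa\rho_1=e^{-\chi}\tanh\kappa s$, the
weight is
\begin{equation}
\begin{gathered}
 \frac{(1-T/T_1)(1-TT_1)}{1-T^2}=\frac{n_1(u)\,n_2(w)}{\cosh\kappa(u-w)},\\
 n_1(u)=\frac{\sinh\kappa(s-u)}{\sinh\kappa s},\qquad
 n_2(w)=\frac{\cosh\kappa(s-w)}{\cosh\kappa s}.
\end{gathered}
\end{equation}
Setting $\E=E/\cosh^3\kappa(u-w)$, we arrive at
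\begin{equation}\label{eq:flux}
 r=\frac12\int_0^s\dd u\int_{\psi_b(u)}^{u}\dd w\;n_1(u)\,n_2(w)\,\E(u,w).
\end{equation}
This is gauge invariant because the background Weyl tensor vanishes.

\subsection{Quantization}

We quantize $h$ in the Bunch--Davies state, or in the Poincar\'e invariant
vacuum if $H=0$. Appendix~\ref{app:2pt} shows that
\begin{equation}\label{eq:2pt}
\begin{gathered}
 \langle\E(u,w)\E(u',w')\rangle=\frac{16\ell_p^2}{\pi}
 \int_{\mathbb R^2}\dd p\,\dd q\,\varrho(p)\varrho(q)\,
 e^{-ip(u-u')-iq(w-w')},\\
 \varrho(p)=\frac{p^2+\kappa^2}{1+e^{-\pi p/\kappa}} .
\end{gathered}
\end{equation}
At $H=0$, $\varrho(p)$ equals $p^2$ for $p>0$ and vanishes for $p<0$.

\section{Choices}\label{sec:choices}

\subsection{Truncation order}\label{sec:order}

The linear expression determines the variance at order $\ell_p^2$. Suppose that
$\hat\tau=\tcl+\ell_p\hat\tau_1+\ell_p^2\hat\tau_2+\cdots$ as a formal series,
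with any finite definition of $\hat\tau_2$. The term
$2\ell_p^2\tcl\langle\hat\tau_2\rangle$ occurs in both
$\langle\hat\tau^2\rangle$ and $\langle\hat\tau\rangle^2$, and it cancels in
their difference. So the quadratic correction considered in~\cite{BK} shifts the
mean but cannot alter the variance at this order. We have
\begin{equation}
 (\Delta\tau)^2=\sh^2\!\tcl\;\var ,
\end{equation}
where $\tilde r$ is the smeared observable defined next.

\subsection{Smearing profile}

The shift $(u,w)\to(u+t,w+t)$ is a background isometry that postpones the whole
experiment by a lab time $t$. We define $\tilde r$ by averaging
Eq.~\eqref{eq:flux} over this shift, with a real Schwartz function $\gamma(t)$
of unit integral. Let $\hat\gamma$ be its Fourier transform, and put
\begin{equation}\label{eq:mu}
 G(\omega)=|\hat\gamma(\omega)|^2,\qquad
 \frac1{\mu^2}=\int_0^\infty\omega\,G(\omega)\,\dd\omega .
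\end{equation}
The limit $\mu\to0$ always refers to rescaling a profile of fixed shape. Then
$|\partial_\omega^kG|\le C_k\,\omega^{-k}$ for $\omega>0$, with $C_k$
independent of $\mu$.

At $H=0$ this includes the smearing of~\cite{BK}, which is convolution with a
spherically symmetric spatial profile $\tilde g$. Indeed, gravitons have
$\omega=|\mathbf k|$, so $\tilde g$ acts on each mode exactly as
$\gamma(t)=\int\tilde g(t,x^2,x^3)\,\dd x^2\dd x^3$ does. Our $\mu^{-2}$ is then
$\iint\tilde g(\mathbf x)\tilde g(\mathbf x')|\mathbf x-\mathbf x'|^{-2}$, the
moment that multiplies $\rho_0$ in Eq.~\eqref{eq:BK}.

Arbitrary spacetime profiles in flat space are treated in Sec.~\ref{sec:res}.
Reference~\cite{BK} suggests going further and giving each side of the triangle
its own profile. Appendix~\ref{app:line} shows that this destroys gauge
invariance unless the three profiles act identically on gravitons.

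\section{Calculation}\label{sec:calc}

\subsection{Master formula for $\var$}

Equations~\eqref{eq:flux} and~\eqref{eq:2pt} give, for every $H\ge0$,
\begin{gather}
 \var=\frac{16\ell_p^2}{\pi}\int_{\mathbb R^2}\dd p\,\dd q\;
   \varrho(p)\varrho(q)\,G(p+q)\,|\Phi(p,q)|^2,\label{eq:master}\\
 \Phi(p,q)=\frac12\int_0^s\dd u\int_{\psi_b(u)}^u\dd w\;
   n_1(u)\,n_2(w)\,e^{-ipu-iqw}.\label{eq:Phi}
\end{gather}
The integral converges because $\Phi$ is bounded, $G$ decreases rapidly, and
$\varrho$ decays at least exponentially on the negative axis. We use the
variables
\begin{equation}
 p=\omega\yb,\qquad q=\omega y,\qquad \yb=1-y,\qquad
 \lambda=1-\epsilon y,\qquad m=1/\lambda,
\end{equation}
for which $\dd p\,\dd q=|\omega|\,\dd\omega\,\dd y$. In flat space $\omega$ is
the graviton frequency and $y=(1+\cos\vartheta)/2$, where $\vartheta$ is the
angle between the graviton and probe directions. We also define
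\begin{equation}\label{eq:D}
 D=2\yb(m-1)=\frac{v\sin^2\vartheta}{1-v\cos\vartheta},\qquad
 a_0=\int_0^1D^2\,\dd y .
\end{equation}

\subsection{Minkowski space}\label{sec:flat}

At $H=0$, put $A=4pq\,\Phi$ and $\Omega=\omega s$. The master formula becomes
\begin{equation}\label{eq:flatmaster}
 \var=\frac{\ell_p^2}{\pi}\int_0^\infty\omega\,G(\omega)\,\dd\omega
   \int_0^1|A|^2\,\dd y .
\end{equation}
In Eq.~\eqref{eq:Phi} substitute $u=s\xi$, $w=\beta u$ and $\nu=\yb+y\beta$.
This gives
\begin{equation}\label{eq:AB}
\begin{gathered}
 A=2\yb\int_\lambda^1B(\nu\Omega)\,\frac{\dd\nu}{\nu^2},\\
 B(z)=z^2\int_0^1\xi(1-\xi)e^{-iz\xi}\,\dd\xi
  =2e^{-iz/2}\Big(\frac{\sin(z/2)}{z/2}-\cos\frac z2\Big).
\end{gathered}
\end{equation}
We have $|B|\le z^2/6$ and $|B|\le2(1+4/z^2)^{1/2}$. Using the first bound for
$z\le2$ and the second for $z\ge2$, we get $|B|^2\le8$. Since
$D=2\yb\int_\lambda^1\nu^{-2}\dd\nu$, it follows that
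\begin{equation}\label{eq:Abound}
 |A|^2\le8D^2\quad\text{at every frequency.}
\end{equation}

Let $F(z)=1-(1-e^{-iz})/(iz)$. Then $B=zF'-F$, so the $\nu$ integral is
elementary:
\begin{equation}\label{eq:A}
 A=2\yb\,[F(\Omega)-mF(\lambda\Omega)]
  =-D+\frac{2\yb}{i\Omega}\big(e^{-i\Omega}-m^2e^{-i\lambda\Omega}+m^2-1\big).
\end{equation}
After squaring, all frequency integrals reduce to one function of the profile
and its derivatives,
\begin{equation}
 \Gamma(t)=\int_0^\infty G(\omega)\,(1-\cos\omega t)\,\frac{\dd\omega}{\omega}.
\end{equation}
The exact variance is
\begin{multline}\label{eq:exact}
 \var=\frac{\ell_p^2}{\pi}\bigg\{\frac{a_0}{\mu^2}
  +\frac8{s^2}\int_0^1\yb^2m^2\,\Gamma(\epsilon ys)\,\dd y
  +\frac4s\int_0^1\yb D\,[\Gamma'(s)-m^2\Gamma'(\lambda s)]\,\dd y\\
  +\frac8{s^2}\int_0^1\yb^2(m^2-1)\,[m^2\Gamma(\lambda s)-\Gamma(s)]\,\dd y
  \bigg\}.
\end{multline}

Clearly $0\le\Gamma(t)\le t^2/2\mu^2$. Integration by parts shows that
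$t\Gamma'$ and $t^2\Gamma''$ are bounded uniformly in $t$ and $\mu$, and that
$t\Gamma'=1+O(\mu/t)$. Hence $\Gamma(t)=\ln(t/\bar\mu)+O(\mu/t)$, where the
ratio $\bar\mu/\mu$ depends only on the shape of the profile. Also
$|\Gamma(\epsilon ys)-\Gamma(s)|\le C|\ln\epsilon y|$, which is integrable in
$y$. Dominated convergence then gives, as $\mu\to0$,
\begin{gather}
 \var=\frac{\ell_p^2}{\pi}\Big[\frac{a_0}{\mu^2}+a_1\ln\frac s{\bar\mu}
   +a_2+o(1)\Big],\label{eq:flatexp}\\
 a_1=\frac4{s^2}\int_0^1\yb^2\,[1+m^4+(m^2-1)^2]\,\dd y,\label{eq:flata1}\\
 a_2=\frac4{s^2}\int_0^1\Big\{\yb D(1-m^3)
   +2\yb^2m^2\big[\ln(\epsilon y)+(m^2-1)\ln\lambda\big]\Big\}\dd y .
\end{gather}

\subsection{De Sitter space}\label{sec:ds}

Now fix $H>0$, $s$ and $\theta$. We extract the terms of Eq.~\eqref{eq:master}
that diverge as $\mu\to0$. Constants in the estimates may depend on these three
parameters and on the shape of the profile. They do not depend on $\mu$,
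$\omega$ or $y$.

\subsubsection{High frequency expansion}

Foliate the triangle by the curves $w=\psi_\beta(u)$, $b\le\beta\le1$, and let
$z_\beta(u)=\yb u+y\psi_\beta(u)$. The derivative $\psi_\beta'$ lies between two
positive constants. So $z_\beta'$ is bounded away from zero for
$y\in[-\delta,1+\delta]$, with some $\delta>0$. For these $y$,
\begin{equation}
 \Phi=\frac12\int_b^1\dd\beta\int_0^{z_\beta(s)}f_\beta(z)\,e^{-i\omega z}\dd z,
 \qquad
 f_\beta(z_\beta(u))=\frac{n_1(u)\,n_2(\psi_\beta(u))\,
   \partial_\beta\psi_\beta(u)}{z_\beta'(u)} .
\end{equation}
The function $f_\beta$ is smooth in $z$, $\beta$ and $y$, and vanishes at both
ends of its interval. Repeated integration by parts gives, for $\omega\ge1$,
\begin{equation}\label{eq:split}
\begin{gathered}
 \Phi=\Phi_O+\Phi_N+O(\omega^{-5}),\\
 \Phi_O=\frac12\sum_{k=1}^3\int_b^1
   \frac{f^{(k)}_\beta(0)}{(i\omega)^{k+1}}\dd\beta,\qquad
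 \Phi_N=-\frac12\sum_{k=1}^3\int_b^1
   \frac{f^{(k)}_\beta(z_\beta(s))}{(i\omega)^{k+1}}
   e^{-i\omega z_\beta(s)}\dd\beta .
\end{gathered}
\end{equation}
The two terms come from the vertex $O$ and the null side $PQ$. In particular,
$\Phi=O(\omega^{-2})$.

At a bounded cost, we may restrict Eq.~\eqref{eq:master} to $\omega\ge1$,
$0\le y\le1$, and replace $\varrho(p)\varrho(q)$ by
$(p^2+\kappa^2)(q^2+\kappa^2)$. Indeed, for $\omega\ge1$ and
$y\in[-\delta,1+\delta]$, the integrand changes by
$O(\omega^{-2}e^{-c\min(|p|,|q|)})$ with some $c>0$, and this is integrable in
$p,q$. In the rest of the plane $\varrho(p)\varrho(q)$ decays exponentially.

The remainder in Eq.~\eqref{eq:split} contributes at most
$C\int_1^\infty\omega^{-2}\dd\omega$. The interference of $\Phi_O$ with $\Phi_N$
involves integrals $\int_1^\infty\omega^nG\,e^{\pm i\omega z_\beta(s)}\dd\omega$
with $n\le1$ and $z_\beta(s)\ge\psi_b(s)>0$. Three integrations by parts show
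that these are bounded. So only $|\Phi_O|^2$ and $|\Phi_N|^2$ matter. For them
we use $\int_1^\infty\omega G\,\dd\omega=\mu^{-2}+O(1)$ and
$\int_1^\infty G\,\dd\omega/\omega=\ln(s/\mu)+O(1)$.

\subsubsection{The null side}

Change variable from $\beta$ to $w=\psi_\beta(s)$, and let $w_P=\psi_b(s)$. Then
\begin{equation}
 \Phi_N=\frac{e^{-ips}}{2\omega^2}\int_{w_P}^s
   \big[\alpha(w)+O(\omega^{-1})\big]e^{-iqw}\dd w,\qquad
 \alpha(w)=\frac{n_1'(s)\,n_2(w)}{z_\beta'(s)^2},
\end{equation}
where the error estimate also holds for its $w$ derivatives. Integrating by
parts in $w$ gives $\Phi_N=O(\omega^{-2}(1+q)^{-1})$ and
\begin{equation}\label{eq:N}
 4pq\,\Phi_N=\frac{2\yb}{\omega}e^{-ips}
  \Big\{i\big[\alpha(w)e^{-iqw}\big]_{w_P}^s+O\big((1+q)^{-1}\big)\Big\}.
\end{equation}
The integral $\int_1^\infty\dd\omega\int_0^1\dd y\,[\omega(1+\omega y)]^{-1}$ is
finite. Hence the error in Eq.~\eqref{eq:N} and the terms of
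$(p^2+\kappa^2)(q^2+\kappa^2)$ that contain $\kappa$ give bounded contributions.
The interference of the two endpoints involves
$\int_1^\infty G\cos[\omega y(s-w_P)]\,\dd\omega/\omega=O(1+|\ln y|)$, whose $y$
integral is bounded too. What remains is $(\ell_p^2/\pi)\ln(s/\mu)$ times
\begin{equation}\label{eq:PQ}
 \int_0^14\yb^2\,[\alpha(s)^2+\alpha(w_P)^2]\,\dd y
 =\frac{4}{3\sh^2\!s}+\frac{4}{3\sh^2\!\tcl}.
\end{equation}
Here we used Eq.~\eqref{eq:third} together with
\[
 n_1'(s)=-\frac{\kappa}{\sinh\kappa s},\qquad
 n_2(w_P)=\frac{\cosh\kappa w_P}{\cosh^2\kappa\tcl},\qquad
 \psi_b'(s)=\frac{b\cosh^2\kappa w_P}{\cosh^2\kappa s}.
\]

\subsubsection{The ejection vertex}

For small $z$, let $\Psi(z)=2y\yb\int_b^1f_\beta(z)\,\dd\beta$. This equals
$2\yb\int n_1n_2\,\dd u$, taken along the chord $\yb u+yw=z$ of the triangle.
Put $L=\kappa^{-1}\tanh\kappa s$ and $\sigma=1+b$. Near $O$,
\begin{equation}
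 n_1n_2=1-\frac uL-\kappa^2Lw+\frac{\kappa^2}2(u+w)^2+\cdots,\qquad
 \psi_b(u)=bu-\frac{\kappa^2}3b\epsilon\sigma u^3+\cdots .
\end{equation}
The chord therefore runs from $u=z$ to
$u=mz+\frac13\kappa^2yb\epsilon\sigma m^4z^3+O(z^5)$. Integrating along it, we
find
\begin{equation}
\begin{gathered}
 \Psi'(0)=D,\qquad
 \Psi''(0)=-D\Big[\frac{1+m}L+\kappa^2L(1+bm)\Big],\\
 \Psi'''(0)=\kappa^2D\,[4+2\sigma m+\sigma^2m^2+2b\sigma m^3].
\end{gathered}
\end{equation}
By Eq.~\eqref{eq:split},
\begin{equation}\label{eq:O}
 4pq\,\Phi_O=-D-\frac{\Psi''(0)}{i\omega}+\frac{\Psi'''(0)}{\omega^2}.
\end{equation}
It follows that
$16(p^2+\kappa^2)(q^2+\kappa^2)|\Phi_O|^2=D^2+M/\omega^2+O(\omega^{-4})$, where
\begin{align}
 M&=\Psi''(0)^2-2D\Psi'''(0)+\kappa^2D^2(y^{-2}+\yb^{-2})\notag\\
  &=D^2\Big[\frac{(1+m)^2}{L^2}+\kappa^4L^2(1+bm)^2-2\kappa^2(1+bm^2)\Big]
   +\kappa^2Z,\label{eq:M}\\
 Z&=D^2\big\{y^{-2}+\yb^{-2}-2[2+\sigma m+(1+b^2)m^2+2b\sigma m^3]\big\}.
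   \label{eq:Z}
\end{align}
Up to bounded terms, the vertex contributes
$(\ell_p^2/\pi)[a_0/\mu^2+\ln(s/\mu)\int_0^1M\,\dd y]$. The remaining integrals
are done in Appendix~\ref{app:int}.

\section{Results}\label{sec:res}

The exact variance is given by Eq.~\eqref{eq:master} for every $H\ge0$, and by
Eq.~\eqref{eq:exact} in flat space. Collecting Eqs.~\eqref{eq:flata1},
\eqref{eq:PQ} and~\eqref{eq:M}, we find that as $\mu\to0$, at any fixed $s$, $v$
and $H\ge0$,
\begin{equation}\label{eq:main}
 (\Delta\tau)^2=\frac{\ell_p^2}{\pi}\,\sh^2\!\tcl\,
 \Big[\frac{a_0}{\mu^2}+a_1\ln\frac s\mu+O(1)\Big],
\end{equation}
with
\begin{align}
 a_0&=\frac4{v^2}-\frac83-\frac{2(1-v^2)}{v^3}\ln\frac{1+v}{1-v}
   =\sum_{n\ge1}\frac{8\,v^{2n}}{(2n+1)(2n+3)},\label{eq:a0}\\
 a_1&=\frac4{3\sh^2\!\tcl}+\frac4{3\sh^2\!s}
   +c_\theta\,\kappa^2\big(e^{\theta}\coth^2\kappa s
   +e^{-\theta}\tanh^2\kappa s\big)-H^2a_0,\label{eq:a1}\\
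 c_\theta&=\frac83\cosh\theta
   -\frac{4(\sinh\theta\cosh\theta-\theta)}{\sinh^3\theta}.\label{eq:c}
\end{align}

At $H=0$ these formulas replace Eq.~\eqref{eq:BK}, with $a_0/\pi$ in the role of
$\rho_0$. The coefficient $a_0$ increases monotonically from
$a_0\simeq8v^2/15$ at small $v$ to $4/3$ as $v\to1$. So neither the divergence
nor the minimum at an intermediate velocity found in~\cite{BK} is present. There
is no $1/\mu$ term, and there is a logarithm. No overall normalization can
account for these differences. Table~\ref{tab} shows their effect on the
estimates of~\cite{BK}.

\begin{table}[h]
\caption{Order of magnitude of $\Delta\tau/\ell_p$ for $H=0$ and
$\mu=10^{-9}\,$m. The values of Ref.~\cite{BK} are in parentheses.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{llll}
 $s$ & $v=1\,$m/s & $v=10^5\,$m/s & $v=10^8\,$m/s\\ \hline
 $1\,$m & $1$ ($10^{17}$) & $10^5$ ($10^{12}$) & $10^8$ ($10^9$)\\
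 $10^{22}\,$m & $10^{22}$ ($10^{39}$) & $10^{27}$ ($10^{34}$)
   & $10^{30}$ ($10^{31}$)
\end{tabular}
\end{ruledtabular}
\end{table}

\paragraph{Low velocities.}
The series~\eqref{eq:a0} gives $a_0\le\frac8{15}\sinh^2\theta$. In flat space we
also have $\tcl\sinh\theta\le s-\tcl$. Equations~\eqref{eq:flatmaster}
and~\eqref{eq:Abound} then imply
\begin{equation}\label{eq:upper}
 \var\le\frac{8a_0\ell_p^2}{\pi\mu^2},\qquad
 \frac{\Delta\tau}{s-\tcl}\le\frac8{\sqrt{15\pi}}\,\frac{\ell_p}{\mu}
 \qquad(H=0)
\end{equation}
for all $s$, $v$ and $\gamma$. When $\mu\gg\ell_p$, the fluctuation is always
small compared with the delay itself.

The crossover at $vs\sim\mu$, which the expansion of~\cite{BK} could not reach,
can be read from Eq.~\eqref{eq:exact}. For $v\le1/2$ and $s\ge2\mu$, the bounds
on $t\Gamma'$ and $t^2\Gamma''$ make the last two terms in braces
$O(v^2s^{-2}\ln(s/\mu))$, uniformly. The second term lies between $0$ and
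$a_0/\mu^2$, because $\Gamma\le t^2/2\mu^2$. It approaches its upper value for
$vs\ll\mu$ and is negligible for $vs\gg\mu$. So, for $s\gg\mu$, the crossover
only doubles the leading term. In de Sitter space $\Phi=O(v)$ uniformly in $p$
and $q$, so there too the variance at fixed $\mu$ is $O(v^2)$.

\paragraph{Curvature and state.}
The coefficient $a_0$ does not depend on $H$. Equation~\eqref{eq:tau} gives
$\sh\tcl<1/(H\sinh\theta)$, so the leading term of Eq.~\eqref{eq:main} is less
than $8\ell_p^2/(15\pi H^2\mu^2)$ for all $s$ and $v$. Its growth with $s$ stops
at the Hubble scale. Moreover, for compactly supported $\gamma$, a continuous
change in the connected two-point function of $E$ changes the variance by a
bounded amount. Thus $a_0$ and $a_1$ are the same in every Hadamard state, by
which we mean a state whose Weyl two-point function differs from the vacuum one
by a smooth kernel.

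\paragraph{The best possible profile.}
In flat space, convolve $h$ with any real smooth spacetime profile of unit
integral, supported in $|t|+|\mathbf x|\le R$. It need not be positive or
symmetric. On gravitons moving in the direction $\mathbf n$, it acts as its
marginal $\gamma_{\mathbf n}$ in the variable $t-\mathbf n\cdot\mathbf x$. This
marginal has unit integral and support in $[-R,R]$.
Equation~\eqref{eq:flatmaster} holds with $G$ replaced by the azimuthal average
of $|\hat\gamma_{\mathbf n}|^2$. Now shrink the profile. Since $A\to-D$ as
$\omega\to\infty$, Eq.~\eqref{eq:Abound} and dominated convergence give
\[
 \lim_{R\to0}R^2\var=\frac{\ell_p^2}\pi\int\frac{\dd^2\mathbf n}{4\pi}\,
 D^2R^2\|\gamma_{\mathbf n}\|^2,\qquad
 \|\gamma\|^2=\int_0^\infty\omega|\hat\gamma|^2\dd\omega ,
\]
where $R\|\gamma_{\mathbf n}\|$ is unchanged by the rescaling.

The minimizer of this norm is the semicircle
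$\gamma_*=2\sqrt{R^2-t^2}/\pi R^2$, familiar from the potential theory of the
Cauchy process~\cite{Getoor}. It has $\hat\gamma_*=2J_1(\omega R)/\omega R$. We
use the Bessel integrals~\cite{GR}
$\int_0^\infty J_1(\omega R)\cos\omega t\,\dd\omega=1/R$ for $|t|<R$, and
$\int_0^\infty J_1(x)^2\dd x/x=1/2$. They show that $\|\gamma_*\|^2$ and the
real inner product of $\gamma_*$ with $\gamma_{\mathbf n}$ both equal $2/R^2$.
The Cauchy--Schwarz inequality gives $\|\gamma_{\mathbf n}\|^2\ge2/R^2$, so
\begin{equation}\label{eq:lower}
 \lim_{R\to0}R^2\var\ \ge\ \frac{2}{\pi}\,a_0\,\ell_p^2 .
\end{equation}
The constant is sharp, since smooth approximations to
$\gamma_*(t)\delta^3(\mathbf x)$ approach it.

\paragraph{Two readings.}
By Eq.~\eqref{eq:A}, or by Eqs.~\eqref{eq:N} and~\eqref{eq:O}, we have
$4pq\,\Phi=-D+O(1/\omega)$ uniformly for $0\le y\le1$. The function $D$ does not
depend on $s$. It therefore cancels between two readings of the same probe, at
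lab times $s_1$ and $s_2$. The master formula for their difference gives, for
every $H\ge0$,
\begin{equation}\label{eq:two}
 \big\langle[\tilde r(s_2)-\tilde r(s_1)]^2\big\rangle
 =O\big(\ell_p^2\ln(1/\mu)\big).
\end{equation}

\subsection{Checks on results}

First, Appendix~\ref{app:line} evaluates the line integral formula of~\cite{BK}
on a plane wave and recovers Eq.~\eqref{eq:A}, including its sign. So the
disagreement with Eq.~\eqref{eq:BK} does not come from a different definition of
$r$. We have not examined the code of~\cite{BK} and do not identify the step at
which the disagreement arises.

Second, Eq.~\eqref{eq:AB} shows that the variance must vanish as $s\to0$ at
fixed $\mu$. Inserting $\Gamma=t^2/2\mu^2$ in Eq.~\eqref{eq:exact} turns its
four terms into $a_0/\mu^2$ times $1$, $1$, $-2$ and $0$, which do cancel.

Third, the curvature terms can be tested at small $\theta$. There
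$r\simeq\theta\int_0^sfE\,\dd\rho$ along the lab worldline, with
$f=\sh\rho\,\sh(s-\rho)/\sh s$. The spectrum of $E$ on that line is proportional
to $\omega^5+5H^2\omega^3+\cdots$ at high frequency. Since $f'(0)=1$,
$f''(0)=-2H\coth Hs$ and $f'''(0)=4H^2$, the endpoint $O$ contributes
$a_0H^2(4\coth^2Hs-3)$ to the logarithm. This agrees with the last two terms of
Eq.~\eqref{eq:a1}, because $c_\theta\simeq4a_0$.

\section{Discussion}\label{sec:disc}

We have determined the graviton contribution to the variance of the time delay,
at order $\ell_p^2$, in Minkowski and de Sitter space. The scaling
$(s\ell_p/\mu)^2$ found in~\cite{BK} is confirmed. Its coefficient is different,
and the low velocity divergence does not exist. Neither a quadratic correction
nor a new smearing scheme is needed to remove it.

The calculation also shows what the large term means. It comes entirely from the
vertex $O$. Its amplitude $D$ is the soft graviton factor for a sudden change of
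velocity~\cite{Weinberg,Smarr}. By Eqs.~\eqref{eq:rdef} and~\eqref{eq:two}, it
acts as a single random offset in the ejection rapidity, shared by all later
readings. Equation~\eqref{eq:lower} shows that no choice of profile removes it,
but a calibrating first reading does. The emission and reception of the signal
contribute only the logarithm~\eqref{eq:PQ}. This accounts for the contrast
between the power law of~\cite{BK} and the logarithm of~\cite{CKS}, whose setup
has no ejection.

As in~\cite{BK}, the clocks are test bodies and their own quantum fluctuations
enter only through the profile. The error term in Eq.~\eqref{eq:main} is not
claimed to be uniform in $s$ or $v$; the exact formulas cover those limits. Our
argument also needs a background of constant curvature. Near a black hole, for
example, the classical delay depends on the position and frame of the lab, which
would then have to be quantized along with the field.

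\appendix

\section{Line integral form of the observable}\label{app:line}

Let $H=0$, regard $P$ and $Q$ as position vectors from $O$, and put $W=Q-P$. Of
the ten terms in the explicit formula for $r[h]$ in Sec.~II\,C of~\cite{BK},
four cancel in pairs. The others combine into
\begin{gather}
 (P\cdot W)\,r=I(P)-I(Q)+\int_0^1h(W,W)\big|_{P+\xi W}\,\dd\xi,\label{eq:line}\\
 I(X)=\int_0^1\Big\{h(W,X)+(1-\xi)\big[\partial_Xh(W,X)
   -\partial_Wh(X,X)\big]\Big\}\Big|_{\xi X}\dd\xi .\notag
\end{gather}

Take a transverse traceless plane wave. On $\Sigma$ it has the form
$h_{ab}=e_{ab}e^{-ipu-iqw}$, with $e_{0a}=0$. Then $I(Q)=0$. Let
$d=P^1=-W^1=\epsilon s/2$, so that $P\cdot W=-sd$. The phase $pu+qw$ equals
$\lambda\Omega$ at $P$ and $\Omega$ at $Q$. Therefore
\begin{align*}
 I(P)&=d^2e_{11}\int_0^1[-1+i\Omega(1-\xi)]e^{-i\lambda\Omega\xi}\dd\xi
   =d^2e_{11}\big[(1+m)F(\lambda\Omega)-1\big],\\
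 \int_0^1h(W,W)\,\dd\xi&=d^2e_{11}
   \Big[1+\frac{\lambda F(\lambda\Omega)-F(\Omega)}{1-\lambda}\Big].
\end{align*}
Adding these gives $r=e_{11}[F(\Omega)-mF(\lambda\Omega)]/2y$. The same wave has
$E=\omega^2h_{11}$, so Eq.~\eqref{eq:flux} gives $r=e_{11}A/4y\yb$. The two
agree by Eq.~\eqref{eq:A}.

Next, smear the sides $OP$, $OQ$ and $PQ$ with three different profiles, whose
Fourier multipliers are $g_1(k)$, $g_2(k)$ and $g_3(k)$. For a pure gauge field
$h_{ab}=\partial_{(a}\zeta_{b)}$, integration by parts gives
\[
 I(X)=W\cdot[\zeta(X)-\zeta(0)]
  -\tfrac12\big[\partial_X(W\cdot\zeta)-\partial_W(X\cdot\zeta)\big]_O .
\]
The last term has the same value for $X=P$ and $X=Q$. With
$\zeta=\zeta_0e^{ik\cdot x}$, the smeared right-hand side of
Eq.~\eqref{eq:line} is
\begin{multline*}
 (W\cdot\zeta_0)\big[(g_1-g_3)e^{ik\cdot P}+(g_3-g_2)e^{ik\cdot Q}
   +g_2-g_1\big]\\
 +\tfrac i2(g_2-g_1)\big[(k\cdot P)(W\cdot\zeta_0)
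   -(k\cdot W)(P\cdot\zeta_0)\big].
\end{multline*}
Gauge invariance requires this to vanish for all $\zeta_0$, at least for null
$k$. For generic $k$, the choice $\zeta_0=W$ forces $g_1=g_2$, and then
$\zeta_0=P$ forces $g_3=g_1$. By continuity the three multipliers agree on the
whole light cone.

\section{The Weyl two-point function}\label{app:2pt}

The linearized Weyl correlator in de Sitter space is known~\cite{Kouris,MW}, as
is the proportionality of its modes to those of flat space~\cite{MP}. We derive
the component we need in order to fix its normalization.

Write the metric as $a^2[-\dd\eta^2+(\delta_{ij}+2h_{ij})\dd x^i\dd x^j]$, with
$a=-1/H\eta$ and $h_{ij}$ transverse and traceless. The quadratic action is
$(16\pi\ell_p^2)^{-1}\int a^2[(\partial_\eta h_{ij})^2-(\nabla h_{ij})^2]$. The
Bunch--Davies modes are
\[
 \frac{\sqrt{8\pi}\,\ell_p}{\sqrt{2k(2\pi)^3}}\;\frac{e_{ij}}{a}
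 \Big(1-\frac i{k\eta}\Big)e^{-ik\eta+i\mathbf k\cdot\mathbf x},\qquad
 e_{ij}e_{ij}^*=1 .
\]
Conformal invariance of the Weyl tensor gives
$E=-\frac12a^{-2}(\partial_\eta^2+\nabla^2)h_{11}$. On a mode, this replaces
$a^{-1}(1-i/k\eta)$ by $a^{-3}k^2$. The polarization sum is
$\sum|e_{11}|^2=k_\perp^4/2k^4$, where $\perp$ denotes the directions normal to
$\Sigma$. Hence
\begin{equation}\label{eq:EE}
 \langle EE'\rangle=\frac{4\pi\ell_p^2}{(aa')^3}\,\nabla_\perp^4\,
 \frac1{4\pi^2[\Delta\mathbf x^2-(\Delta\eta-i0)^2]}\bigg|_\Sigma
 =\frac{64\ell_p^2/\pi}{\big(aa'[\Delta x^2-(\Delta\eta-i0)^2]\big)^3}.
\end{equation}
The flat space result is the same with $a=1$. (The graviton anticommutator
quoted in~\cite{BK} is half of what this action gives. Adopting it would halve
all our variances.)

The lab is at $x=0$, and our null coordinates are given by
$\eta+x=-e^{-Hu}/H$ and $\eta-x=-e^{-Hw}/H$. In them, Eq.~\eqref{eq:EE} becomes
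\[
 \langle\E\E'\rangle=\frac{16\ell_p^2}{\pi}\,S(u-u')\,S(w-w'),\qquad
 S(u)=2\Big[\frac{\kappa}{i\sinh\kappa(u-i0)}\Big]^3 .
\]
Applying $\kappa^2-\partial_u^2$ to the standard integral
\[
 \int_{-\infty}^\infty\frac{e^{-ipu}\,\dd p}{1+e^{-\pi p/\kappa}}
 =\frac{\kappa}{i\sinh\kappa u},\qquad
 -\frac\pi\kappa<\operatorname{Im}u<0,
\]
gives $S(u)=\int\varrho(p)e^{-ipu}\dd p$. This proves Eq.~\eqref{eq:2pt}.

\section{Angular integrals}\label{app:int}

With $x=1-v\cos\vartheta$, Eq.~\eqref{eq:D} becomes
\[
 a_0=\frac1{2v^3}\int_{1-v}^{1+v}\Big(\frac{1-v^2}x-2+x\Big)^2\dd x ,
\]
which gives Eq.~\eqref{eq:a0}. Taking the linear factor in each denominator as
the integration variable, we also find, for any $c>0$,
\begin{equation}\label{eq:third}
 \int_0^1\frac{\yb^2\,\dd y}{(\yb+cy)^4}=\frac1{3c},\qquad
 \int_0^1\frac{\yb^2\,\dd y}{\lambda^2}=\frac{1-b^2-4b\theta}{\epsilon^3}.
\end{equation}
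Since $D(1+m)=2\yb(m^2-1)$, these give
$\int_0^1D^2(1+m)^2\dd y=e^\theta c_\theta$, with $c_\theta$ as in
Eq.~\eqref{eq:c}. They also evaluate Eq.~\eqref{eq:flata1}.

The map $y\mapsto\yb m$ takes $[0,1]$ onto itself. It preserves $D$, sends $m$
to $1/(bm)$, and has derivative $-bm^2$. Therefore
\[
 \int_0^1D^2\,bm^2\,\dd y=a_0,\qquad
 \int_0^1D^2(1+bm)^2\,\dd y=b\int_0^1D^2(1+m)^2\,\dd y=e^{-\theta}c_\theta .
\]

Finally, insert $y=(m-1)/(\epsilon m)$ and $\yb=(1-bm)/(\epsilon m)$ in
Eq.~\eqref{eq:Z}. This gives
\begin{multline*}
 Z\,\dd y=\frac4{\epsilon^3}\Big[-\frac4{m^4}+\frac{6\sigma}{m^3}
  -\frac{12b}{m^2}+(12b^2+6b\sigma^2-\sigma^4)\\
  -18b^2\sigma m+(6b^2\sigma^2+4b^3)m^2-4b^3\sigma m^3\Big]\dd m .
\end{multline*}
Over $1\le m\le1/b$, the seven terms in brackets integrate to $\epsilon$ times
\begin{gather*}
 -\tfrac43(\sigma^2-b),\qquad 3\sigma^2,\qquad -12b,\qquad
 12b+6\sigma^2-\sigma^4/b,\\
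 -9\sigma^2,\qquad (2\sigma^2/b+\tfrac43)(\sigma^2-b),\qquad
 -\sigma^2(\sigma^2-2b)/b .
\end{gather*}
Their sum is zero. Equation~\eqref{eq:M} now yields
\[
 \int_0^1M\,\dd y=c_\theta\big(e^\theta L^{-2}+e^{-\theta}\kappa^4L^2\big)
  -4\kappa^2a_0 ,
\]
and adding Eq.~\eqref{eq:PQ} gives Eq.~\eqref{eq:a1}.

\begin{thebibliography}{99}
\bibitem{K} I.~Khavkine, Phys. Rev. D \textbf{85}, 124014 (2012),
 arXiv:1111.7127.
\bibitem{BK} B.~Bonga and I.~Khavkine, Phys. Rev. D \textbf{89}, 024039 (2014),
 arXiv:1307.0256.
\bibitem{Ford} L.~H. Ford, Phys. Rev. D \textbf{51}, 1692 (1995).
\bibitem{CPR} G.~Cintia, F.~Piazza and S.~Ramos, \emph{Probabilistic causality
 from graviton fluctuations}, arXiv:2606.02729.
\bibitem{CKS} D.~Carney, M.~Karydas and A.~Sivaramakrishnan, \emph{Response of
 interferometers to the vacuum of quantum gravity}, arXiv:2409.03894.
\bibitem{FO} L.~Freidel and R.~Oberfrank, \emph{Geometric noise spectrum in
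 interferometers}, arXiv:2601.17849.
\bibitem{KKS} M.~Karydas, M.~Kolo\u{g}lu and A.~Sivaramakrishnan, \emph{On
 geometric observables in gravity}, arXiv:2610.40615.
\bibitem{LZ} V.~S.~H. Lee and K.~M. Zurek, arXiv:2408.03363.
\bibitem{Synge} J.~L. Synge, \emph{Relativity: The General Theory}
 (North-Holland, 1960), Ch.~II.
\bibitem{TF} R.~T. Thompson and L.~H. Ford, Phys. Rev. D \textbf{74}, 024012
 (2006).
\bibitem{Getoor} R.~K. Getoor, Trans. Amer. Math. Soc. \textbf{101}, 75 (1961).
\bibitem{GR} I.~S. Gradshteyn and I.~M. Ryzhik, \emph{Table of Integrals,
 Series, and Products}, 7th ed. (Academic Press, 2007).
\bibitem{Weinberg} S.~Weinberg, Phys. Rev. \textbf{140}, B516 (1965).
\bibitem{Smarr} L.~Smarr, Phys. Rev. D \textbf{15}, 2069 (1977).
\bibitem{Kouris} S.~S. Kouris, \emph{The Weyl tensor two-point function in de
 Sitter spacetime}, arXiv:gr-qc/0107064.
\bibitem{MW} P.~J. Mora and R.~P. Woodard, \emph{Linearized Weyl-Weyl correlator
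 in a de Sitter breaking gauge}, arXiv:1202.0999.
\bibitem{MP} J.~M. Maldacena and G.~L. Pimentel, \emph{On graviton
 non-Gaussianities during inflation}, arXiv:1104.2846.
\end{thebibliography}

\end{document}
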